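\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\n}{{\mathrm n}}
\newcommand{\N}{{\mathrm N}}
\newcommand{\M}{{\mathrm M}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\Pic}{{\mathrm{Pic}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\Aut}{{\mathrm{Aut}}}

\begin{document}

\title{Principal polarizations and quaternion ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
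\subjclass{11G18, 14G35}
\keywords{Abelian variety, polarization, quaternion algebra}

\begin{abstract}
We give a short proof of Rotger's class number formula for the
principal polarizations on an abelian variety with multiplication by
a maximal order in a totally indefinite quaternion algebra. The
polarizations are counted through a single bijection with quaternion
ideals equipped with a totally positive generator of their norm. The
proof works over every totally real field, needs no coprimality
assumption and extends to hereditary orders. It also corrects the
criterion for the existence of a principal polarization.
\end{abstract}

\maketitle

\section{{\bfseries Introduction}}

A complex abelian variety $A$ carries a finite number $\pi_0(A)$ of
principal polarizations up to automorphisms of $A$, as Narasimhan and
Nori \cite{NaNo} showed. This number is $1$ for an elliptic curve,
but in higher dimension it depends on the arithmetic of $\End(A)$.
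Hayashida and Nishi \cite{HaNi} studied products of two elliptic
curves, and Lange \cite{La} proved that $\pi_0(A)\le 2^{\dim A-1}$
when $\End(A)\otimes\Q$ is a totally real field. Rotger \cite{Ro1}
computed $\pi_0(A)$ in the quaternionic case and deduced that it is
unbounded on the simple abelian varieties of any given even
dimension. The purpose of this note is to give a simpler proof of his
formula.

Let $F$ be a totally real field of degree $n$, with ring of integers
$R$, different $\vartheta$ and narrow class number $h_+(F)$. Let $B$
be a totally indefinite quaternion division algebra over $F$ and let
$\cO\subset B$ be a maximal order, of reduced discriminant $\cD$.
Throughout, $A$ is a complex abelian variety of dimension $2n$ with
$\End(A)=\cO$. For an order $S$ in a number field we put
$h(S)=|\Pic(S)|$. The following is \cite[Theorem 1.1]{Ro1}, without
the hypothesis made there that $\vartheta$ and $\cD$ are coprime.

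\begin{theorem}\label{main}
Suppose that $h_+(F)=1$ and write $\cD=DR$ with $D$ totally positive.
Then $A$ has a principal polarization, and
$$
\pi_0(A)=\frac12\sum_{S\supseteq R[\sqrt{-D}]}h(S),
$$
the sum being over orders of $F(\sqrt{-D})$. For $F=\Q$ this equals
$\frac12(h(-4D)+h(-D))$ if $D\equiv3\pmod 4$, and $\frac12h(-4D)$
otherwise.
\end{theorem}

We prove it for arbitrary $F$, in the following form. The left
$B$-vector space $H_1(A,\Q)$ has dimension one. Identify it with $B$,
so that $H_1(A,\Z)$ becomes a left $\cO$-ideal $\cI$, and put
$$
\fa=\vartheta\cdot\n(\cI)\cdot\cD,
$$
where $\n$ is the reduced norm. Let $\Delta$ be a set of
representatives, modulo $R^{*2}$, of the totally positive generators
of $\cD\fa^{-2}$. For $\delta\in\Delta$ let $S_\delta$ be the order
$R+\fa\sqrt{-\delta}$ of the CM-field $F(\sqrt{-\delta})$. Write $\N$
for the norm from this field to $F$, and $R_+^*$ for the group of
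totally positive units.

\begin{theorem}\label{general}
The variety $A$ has a principal polarization if and only if
$\cD\fa^{-2}$ has a totally positive generator. Moreover,
$$
\pi_0(A)=\frac1{2h_+(F)}\sum_{\delta\in\Delta}\
\sum_{S\supseteq S_\delta}[R_+^*:\N(S^*)]\,h(S),
$$
the inner sum being over orders of $F(\sqrt{-\delta})$.
\end{theorem}

Rotger's general formula \cite[Theorem 7.1]{Ro1} is the case where
$\fa$ is principal. The existence criterion differs from
\cite[Proposition 6.2]{Ro1}, whose conditions are sufficient but not
necessary. Both points are explained in Section \ref{complements},
where we also treat hereditary orders.

The proof in \cite{Ro1} is the only earlier one we know; the later
accounts \cite{Ro2} and \cite{LiYa} quote the result. That proof
computes the degree and the index of every line bundle on $A$. It
compares the relation $\mu\sim\bar\alpha\mu\alpha$ with conjugation by
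$\cO^*$, through a case analysis and a theorem of Pollak \cite{Po}.
It then applies Eichler's formula for the number of optimal
embeddings, and isolates the ample classes by an action of Galois
groups of ring class fields.

We use none of these steps. We keep only positive quaternions from
the start, and we divide by the group $\cO^1$ of units of norm one
instead of $\cO^*$. This costs a factor $2$, for a very short reason
(Lemma \ref{two}). In return, $\mu\mapsto\bar\alpha\mu\alpha$ becomes
ordinary conjugation, and a coset $\beta\cO^1$ is the same thing as a
right ideal together with a generator of its norm. Positivity says
that this generator is totally positive. Such pairs can be counted
directly, and the existence of a principal polarization is read off
from the count.

The ingredients are classical. The description of Riemann forms by
pure quaternions is due to Shimura \cite{Sh} and Rotger
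\cite[\S2]{Ro1}, and a direct positivity test for $F=\Q$ appears in
\cite[\S2]{LiYa}. The passage from conjugacy classes to ideals goes
back to Latimer and MacDuffee \cite{LaMa}. The local argument of
Section \ref{ideals} is the easiest case of the one behind the
embedding theorems of Chevalley, Hasse, Noether and Eichler
(cf.\,\cite{Ei}, \cite[Ch.\,II, \S3]{Vi}). Attaching to an ideal a
generator of its norm is a device from the theory of complex
multiplication \cite{ShTa}; see \cite{Ho} for its use in counting
polarizations over finite fields. We prove what we need of all this.
The results that we quote are the textbook facts (L), (H), (E) below
and, only when $h_+(F)>1$, Artin reciprocity for the narrow Hilbert
class field.

\section{{\bfseries Principal polarizations and positive quaternions}}
\label{riemann}

Let $x\mapsto\bar x$ be the conjugation of $B$, let $\tr$ be the
reduced trace and let $\Tr=\tr_{F/\Q}\circ\tr$. A quaternion is
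{\em pure} if its reduced trace is zero. We write $B_+^*$ for the
group of quaternions of totally positive norm. A subscript $\wp$
denotes completion at a prime of $R$. An $R$-lattice is determined by
its completions, and finitely many of these can be changed at will.
A {\em right ideal} is a lattice $J\subset B$ with
$J_\wp=\beta_\wp\cO_\wp$, $\beta_\wp\in B_\wp^*$, for all $\wp$. Its
norm $\n(J)$ is the fractional ideal of $F$ generated at $\wp$ by
$\n(\beta_\wp)$. The same conventions apply to left ideals.

The following facts are in \cite[Ch.\,II, \S\S1--2, and Ch.\,III,
\S\S3, 5]{Vi}; for (E) see also \cite[Ch.\,28]{Vo}.

\begin{itemize}
\item[(L)] If $\wp\nmid\cD$, then $\cO_\wp\simeq\M_2(R_\wp)$. If
$\wp\mid\cD$, then $v_\wp(\cD)=1$ and $\cO_\wp$ is the ring of the
discrete valuation $v_\wp\circ\n$ of the division algebra $B_\wp$. In
both cases, one-sided fractional ideals of $\cO_\wp$ are principal,
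the elements of $\cO_\wp$ whose norm generates $\cD_\wp$ form one
coset $w_\wp\cO_\wp^*$, and the dual of $\cO_\wp$ for the form
$\tr(xy)$ is $\cD_\wp^{-1}w_\wp\cO_\wp$.

\item[(H)] (Hasse) Some prime of $R$ ramifies in $B$. A quadratic
extension of $F$ in which no such prime splits embeds in $B$.

\item[(E)] (Eichler) A right ideal whose norm is principal is
principal, and $\n(\cO^*)=R^*$.
\end{itemize}

We have $A(\C)=B_\R/\cI$, where $B_\R=B\otimes_\Q\R$. The complex
structure commutes with left multiplication by $B$, so it is
$x\mapsto xj$ for some $j\in B_\R$ with $j^2=-1$. All real
$2\times2$ matrices of square $-1$ are conjugate. We may therefore
identify $B_\R$ with $\M_2(\R)^n$ so that every component of $j$ is
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then
$\bar x=j^{-1}x^tj$. Hence $\mu$ is pure if and only if $j\mu$ is
symmetric, and
\begin{equation}\label{sign}
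\det(j\mu)=\n(\mu),\qquad
j\,\beta^{-1}\mu\beta=\n(\beta)^{-1}\beta^t(j\mu)\beta
\quad(\beta\in B^*).
\end{equation}
Call $\mu\in B$ {\em positive} if all components of $j\mu$ are
symmetric and positive definite. Such a $\mu$ is pure and has totally
positive norm.

A principal polarization on $A$ is an alternating form
$E:B\times B\to\Q$ for which $\cI$ is its own dual, and whose real
extension satisfies $E(xj,yj)=E(x,y)$ and $E(xj,x)>0$ for $x\ne0$.
For $\mu\in B$ put
$$
E_\mu(x,y)=\Tr(\bar y\mu x)=\Tr(\mu x\bar y).
$$
The pull-back of $E_\mu$ by $\alpha\in\Aut(A)=\cO^*$ is
$E_{\bar\alpha\mu\alpha}$.

\begin{proposition}\label{dictionary}
The map $\mu\mapsto E_\mu$ is a bijection from the set of positive
$\mu\in B$ such that
\begin{equation}\label{principal}
\fa\mu\subseteq\cO,\qquad \n(\mu)\fa^2=\cD
\end{equation}
onto the set of principal polarizations on $A$.
\end{proposition}

\begin{proof}
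The form $E_1$ is nondegenerate, so every $\Q$-bilinear form on $B$
is $E_1(f(x),y)$ for a unique $\Q$-linear map $f:B\to B$. Since
$j\bar j=1$, the form $E_1$ is invariant under $j$. Thus $E_1(f(x),y)$
is invariant if and only if $f$ commutes with the complex structure,
that is, $f\in\End(A)\otimes\Q=B$. So the invariant forms are the
$E_\mu$. As $E_\mu(y,x)=E_{\bar\mu}(x,y)$, the alternating ones are
those with $\mu$ pure. For these,
$$
E_\mu(xj,x)=\Tr(j^{-1}x^tj\mu xj)=\Tr(x^t(j\mu)x)
$$
is positive definite exactly when $\mu$ is positive.

Let $\mu$ be positive. The dual of $\cI$ for $E_\mu$ consists of the
$x$ with $\tr(\mu x\bar\cI)\subseteq\vartheta^{-1}$. Write
$\cI_\wp=\cO_\wp\gamma$. By (L), the condition at $\wp$ is
$\mu x\bar\gamma\in(\vartheta\cD)_\wp^{-1}w_\wp\cO_\wp$. Since
$\bar\gamma=\n(\gamma)\gamma^{-1}$, the dual has completion
$\fa_\wp^{-1}\mu^{-1}w_\wp\cO_\wp\gamma$. Hence $\cI$ is self-dual if
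and only if $\fa_\wp\mu\cO_\wp=w_\wp\cO_\wp$ for all $\wp$. By (L)
again, this is \eqref{principal}.
\end{proof}

For $\delta\in\Delta$, let
$$
P_\delta=\{\mu\in B:\ \mu\text{ positive},\ \n(\mu)=\delta,\
\fa\mu\subseteq\cO\}.
$$
The group $\cO^1$ acts on $P_\delta$ by
$\mu\mapsto\bar\alpha\mu\alpha=\alpha^{-1}\mu\alpha$.

\begin{lemma}\label{two}
We have $2\pi_0(A)=\sum_{\delta\in\Delta}|P_\delta/\cO^1|$.
\end{lemma}

\begin{proof}
Recall that $\n(\bar\alpha\mu\alpha)=\n(\alpha)^2\n(\mu)$ and
$\n(\cO^*)=R^*$. By Proposition \ref{dictionary}, each isomorphism
class of principal polarizations therefore meets exactly one
$P_\delta$, and meets it in one orbit of the group
$\{\alpha\in\cO^*:\n(\alpha)=\pm1\}$. This group contains $\cO^1$
with index $2$. So it suffices to show that no $\alpha$ of norm $-1$
fixes an element $\mu\in P_\delta$. If one did, then
$\mu^{-1}\alpha\mu=-\alpha$, whence $\tr(\alpha)=0$ and $\alpha^2=1$.
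In a division algebra this forces $\alpha=\pm1$, which has norm $1$.
\end{proof}

\section{{\bfseries Quaternion ideals and quadratic orders}}
\label{ideals}

Fix $\delta\in\Delta$. It has odd valuation at every $\wp\mid\cD$, so
these primes ramify in $F(\sqrt{-\delta})$. By (H) there is a pure
quaternion $\mu\in B$ of norm $\delta$. In this section $\mu$ is any
such quaternion. We identify $F(\sqrt{-\delta})$ with $L=F(\mu)$, so
that $S_\delta=R+\fa\mu$, and we fix an order $S\supseteq S_\delta$ of
$L$. The {\em multiplier ring} of a right ideal $J$ is the order
$\{x\in L:xJ\subseteq J\}$. The same definition applies locally, and
it commutes with completion.

\begin{lemma}\label{local}
For every $\wp$, the ideals $\beta\cO_\wp$, $\beta\in B_\wp^*$, with
multiplier ring $S_\wp$ form exactly one orbit under left
multiplication by $L_\wp^*$.
\end{lemma}

\begin{proof}
Let $\wp\mid\cD$ and write $\fa_\wp\mu=R_\wp w$. Then $w^2$ is a
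uniformizer of $F_\wp$. So $R_\wp[w]$ is the maximal order of the
field $L_\wp$, and it equals $S_\wp$. Also $w$ is a uniformizer of
$B_\wp$. Thus the ideals $\beta\cO_\wp$ are the $w^k\cO_\wp$,
$k\in\Z$, and all have multiplier ring $S_\wp$.

Let $\wp\nmid\cD$, so that $\cO_\wp=\M_2(R_\wp)$. The map
$\beta\cO_\wp\mapsto\beta R_\wp^2$ is a bijection onto the lattices in
$F_\wp^2$ which respects multiplier rings and the action of
$L_\wp^*$. As an $L_\wp$-module, $F_\wp^2$ is faithful, hence
isomorphic to $L_\wp$. An order is its own multiplier ring, so it
remains to see that every lattice $M\subset L_\wp$ is a multiple of an
order. Let $T=R_\wp\oplus R_\wp\omega$ be the maximal order of
$L_\wp$. The $T$-module $TM$ is free of rank one. It has at most two
maximal submodules, and neither contains $M$. A group is never the
union of two proper subgroups, so some $x\in M$ generates $TM$. Then
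$R_\wp\subset x^{-1}M\subseteq T$. Hence
$x^{-1}M=R_\wp\oplus\wp^kR_\wp\omega$ for some $k\ge0$, and this is an
order.
\end{proof}

\begin{proposition}\label{global}
The right ideals with multiplier ring $S$ form $h(S)$ orbits under
$L^*$. Exactly $h(S)/h_+(F)$ of these orbits consist of ideals whose
norm has a totally positive generator.
\end{proposition}

\begin{proof}
The orders $L\cap\cO$ and $S$ agree at almost all primes. Changing
$\cO$ at the other primes by Lemma \ref{local}, we obtain a right
ideal $J_0$ with multiplier ring $S$. By the same lemma, the ideals
with multiplier ring $S$ are those with completions $x_\wp J_{0,\wp}$,
where $x_\wp\in L_\wp^*$ is unique modulo $S_\wp^*$ and lies in
$S_\wp^*$ for almost all $\wp$. In other words, $\fb\mapsto\fb J_0$ is
a bijection from the invertible fractional $S$-ideals onto them. This
proves the first claim.

Since $\n(\fb J_0)=\N(\fb)\n(J_0)$, the second claim follows if the
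norm from $\Pic(S)$ to the narrow class group $\Pic_+(F)$ is onto.
Let $H$ be the narrow Hilbert class field of $F$. As $L/F$ ramifies at
a finite prime, $L\cap H=F$. Thus
$\mathrm{Gal}(LH/L)\simeq\mathrm{Gal}(H/F)\simeq\Pic_+(F)$. The Artin
map of $LH/L$ is onto, and under these isomorphisms it sends an ideal
of $L$ to the class of its norm (\cite[Ch.\,VI]{Ne}). Finally, local
generators of an ideal of $L$, almost all taken equal to $1$, define
an invertible $S$-ideal with the same norm.
\end{proof}

\section{{\bfseries Counting the principal polarizations}}
\label{count}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $\delta\in\Delta$ and take $\mu$ as in Section \ref{ideals}. By
\eqref{sign}, each component of $j\mu$ is definite, and conjugating
$\mu$ by $\beta$ multiplies the signs of these components by those of
$\n(\beta)$. Since $B$ is dense in $B_\R$, we may assume that $\mu$ is
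positive.

By the Skolem--Noether theorem and \eqref{sign}, the positive
quaternions of norm $\delta$ are then the $\beta^{-1}\mu\beta$ with
$\beta\in B_+^*$, and $\beta$ is unique up to left multiplication by
$L^*$. The condition $\fa\beta^{-1}\mu\beta\subseteq\cO$ says that
$\beta\cO$ is stable under $S_\delta$. Therefore
$$
P_\delta/\cO^1\ \simeq\
L^*\backslash\{\beta\in B_+^*:S_\delta\beta\cO\subseteq\beta\cO\}/\cO^1 .
$$
The map $\beta\cO^1\mapsto(\beta\cO,\n(\beta))$ is injective on
$B_+^*/\cO^1$. By (E), its image is the set of all pairs $(J,b)$ formed
by a right ideal $J$ and a totally positive generator $b$ of $\n(J)$.
So
\begin{equation}\label{bijection}
P_\delta/\cO^1\ \simeq\ L^*\backslash\{(J,b):S_\delta J\subseteq J\},
\qquad x\cdot(J,b)=(xJ,\N(x)b).
\end{equation}

Sort the pairs by the multiplier ring $S\supseteq S_\delta$ of $J$. By
Proposition \ref{global} there are $h(S)/h_+(F)$ choices for $J$
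modulo $L^*$. The stabilizer of $J$ in $L^*$ is $S^*$, and $b$ runs
through a coset of $R_+^*$. This leaves $[R_+^*:\N(S^*)]$ choices for
$b$. Hence
$$
|P_\delta/\cO^1|=\frac1{h_+(F)}\sum_{S\supseteq S_\delta}
[R_+^*:\N(S^*)]\,h(S),
$$
and Lemma \ref{two} gives the formula. Every term is positive, so
$\pi_0(A)>0$ if and only if $\Delta\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $h_+(F)=1$, we have $\fa=aR$ for some $a\in F^*$, and
$R_+^*=R^{*2}\subseteq\N(S^*)$. So we may take $\Delta=\{D/a^2\}$. Then
$S_\delta=R[\sqrt{-D}]$ and all the unit indices are $1$. If $F=\Q$,
then $D$ is square-free. The order $\Z[\sqrt{-D}]$, of discriminant
$-4D$, has index $2$ in the maximal order when $D\equiv3\pmod4$ and is
maximal otherwise.
\end{proof}

\section{{\bfseries Hereditary orders and the existence criterion}}
\label{complements}

Both theorems are now proved. This section compares them with the
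general statements of \cite{Ro1}. The existence criterion is
formulated there for hereditary orders, so we first extend our result
to that case.

\begin{proposition}
Theorem \ref{general} remains true if $\cO=\End(A)$ is any hereditary
$R$-order of $B$ and $\cD$ is its reduced discriminant.
\end{proposition}

\begin{proof}
Such an order is an Eichler order of square-free level, and (E) holds
for Eichler orders (\cite[Ch.\,III, \S5]{Vi}). Only the local
statements at the primes of the level need to be checked. At such a
prime $v_\wp(\cD)=1$ and, with $\varpi$ a uniformizer, we may take
$$
\cO_\wp=\begin{pmatrix}R_\wp&R_\wp\\ \varpi R_\wp&R_\wp\end{pmatrix},
\qquad w_\wp=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix}.
$$

Proposition \ref{dictionary} used three local facts. The first is that
the dual of $\cO_\wp$ is $\varpi^{-1}w_\wp\cO_\wp$, which is immediate.
The second is that a {\em pure} element of $\cO_\wp$ whose norm has
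valuation $1$ lies in $w_\wp\cO_\wp^*$. This holds because its diagonal
entries must be divisible by $\varpi$, so that it lies in
$w_\wp\cO_\wp$. The third is that $\cI_\wp$ is principal. Being a left
$\cO_\wp$-module, $\cI_\wp$ consists of the matrices whose two rows lie
in lattices $U_1$ and $U_2$ respectively, where
$U_1\supseteq U_2\supseteq\varpi U_1$. Both inclusions are strict,
because the left order of $\cI$ is exactly $\End(A)=\cO$. Choose a
basis $e_1,e_2$ of $U_1$ such that $\varpi e_1,e_2$ is a basis of
$U_2$. The matrix with rows $e_1,e_2$ generates $\cI_\wp$.

As for Lemma \ref{local}, $S_\wp=R_\wp[w]$ is again the maximal order
of the ramified extension $L_\wp$. So the $w$-stable lattices in
$F_\wp^2\simeq L_\wp$ are the $w^kS_\wp$. The map
$\beta\cO_\wp\mapsto(\beta R_\wp^2,\beta w_\wp R_\wp^2)$ is a bijection
onto the pairs of lattices $M\supset M'$ with $M/M'\simeq R/\wp$, and
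an ideal is $w$-stable if and only if both its lattices are. The
stable pairs are the $(w^kS_\wp,w^{k+1}S_\wp)$, which form one orbit.
\end{proof}

\begin{remark}\label{ample}
In \cite[Theorem 7.1]{Ro1} one has $\cD=DR$ with $D$ totally positive,
and $\vartheta\,\n(\cI)$ is principal. Thus $\fa=aR$ for some $a$. The
elements of $\Delta$ are the $uD/a^2$, with $u$ running through
$R_+^*/R^{*2}$, and $S_\delta=R[\sqrt{-uD}]$. Our formula is then
Rotger's, except that he sums only over the {\em ample} orders $S$.
These are the orders with an optimal embedding in $\cO$ that sends
$\sqrt{-uD}$ to a quaternion of a prescribed orientation. An
orientation is an element of $\{\pm1\}^n$, and conjugation by $\beta$
multiplies it by the signs of $\n(\beta)$.

In fact every $S\supseteq R[\sqrt{-uD}]$ is ample. Choose $\mu$ in
Section \ref{ideals} so that $a\mu$ has the prescribed orientation. By
Proposition \ref{global} and (E), some $\beta\cO$ with $\beta\in B_+^*$
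has multiplier ring $S$. Then $x\mapsto\beta^{-1}x\beta$ is an
embedding as required. So the two formulas agree. The same argument
shows that the set $\Omega$ of admissible orientations in
\cite[Proposition 6.2]{Ro1} is all of $\{\pm1\}^n$. We thus recover the
second assertion of that proposition and the sufficiency of its
conditions.
\end{remark}

\begin{remark}
According to \cite[Proposition 6.2]{Ro1}, a principal polarization can
exist only if $\vartheta\,\n(\cI)$ is principal. This is too strong.
Take $F=\Q(\sqrt{10})$, for which $h_+(F)=2$ and
$\vartheta=(2\sqrt{10})$. Let $B$ ramify exactly at the inert primes
$7$ and $11$, and let $\cO$ be maximal. Let $\cI$ be a left ideal whose
norm is a prime above $3$. This prime is not principal, since
$x^2-10y^2=\pm3$ has no solution modulo $5$. A generic member $A$ of
Shimura's family \cite{Sh} with lattice $\cI$ has $\End(A)=\cO$. The
ideal $\cD\fa^{-2}=77\,\fa^{-2}$ is trivial in $\Pic_+(F)$, so $A$ has
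a principal polarization, although $\vartheta\,\n(\cI)$ is not
principal.

The discrepancy comes from the description of the normalizer of $\cO$
in the proof of \cite[Theorem 3.2]{Ro1}. It omits, for instance, the
generators of $\mathfrak c\cO$ for ideals $\mathfrak c$ of order two in
the class group of $F$. Nothing is affected when $F$ has class number
one.
\end{remark}

\end{document}
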